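\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}
\title[Leafwise convexity of generalized moment maps]
{Convexity of generalized moment maps \\ on symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitta proved a convexity theorem for proper generalized moment maps on
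twisted generalized complex manifolds under a weak nondegeneracy hypothesis,
and showed that it fails without that hypothesis. We prove that on the
symplectic leaves the hypothesis is not needed. For a torus action with proper
generalized moment map, every leaf, closed or not, has a closed convex locally
polyhedral image and connected levels. We obtain a non-abelian version from
this. Under weak nondegeneracy, and in particular on a compact manifold, we
show that each single leaf maps onto the whole moment set with connected
levels. Finally, we show that weak nondegeneracy is automatic if one component
of the moment map is proper and bounded below.
\end{abstract}

\maketitle

\section{Introduction}

The convexity theorem of Atiyah \cite{At}, Guillemin-Sternberg \cite{GS} and
Kirwan \cite{Kir} was carried over to generalized complex geometry by Nitta
\cite{Ni}, for the Hamiltonian actions defined by Lin and Tolman \cite{Lin}.
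Let a compact connected Lie group $G$ act in this way on a connected
$H$-twisted generalized complex manifold $(M,\cJ)$, with a proper generalized
moment map $\mu:M\to\fg^*$. Fix a maximal torus $T$ and a closed Weyl chamber
$\ft^*_+$, and put $\Delta(X)=\mu(X)\cap\ft_+^*$ for $X\subset M$. Nitta's
theorem says that $\Delta(M)$ is convex and locally polyhedral and that the
levels of $\mu$ are connected, provided $\mu$ has {\it weak nondegeneracy}:
\[
\Crit(\mu^\xi)=\Fix(T^\xi)\quad\text{for all }\xi\in\fg ,
\]
where $T^\xi$ is the torus generated by $\xi$. He proved that this condition
holds when $M$ is compact, and that his theorem is false without it. Baird and
Lin \cite{BL1} gave a simpler proof of nondegeneracy which covers some
noncompact examples, and they drew topological consequences from it
\cite{BL1,BL2}.

A generalized complex manifold carries a Poisson structure, and so it is a
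union of symplectic leaves. A leaf $S$ is a Hamiltonian $G$-manifold, but it
need not be closed, even in a compact $M$. Then $\mu|_S$ need not be proper
and the symplectic convexity theorem does not apply. Our main result is that
its conclusion holds anyway, with no nondegeneracy assumption. Throughout,
leaves carry their own manifold topology, and $\overline S$ is the closure of
$S$ in $M$.

\begin{mainthm}\label{A}
Let a torus $T$ act on an $H$-twisted generalized complex manifold in a
Hamiltonian way with a generalized moment map $\mu$. Let $S$ be a symplectic
leaf such that $\mu|_{\overline S}$ is proper; if $\mu$ is proper, this is
every leaf. Then
\begin{enumerate}
\item the levels of $\mu|_S$ are connected, and
\item $\mu(S)$ is a closed convex locally polyhedral set, equal to
$\mu(\overline S)$.
\end{enumerate}
\end{mainthm}

For Poisson manifolds in general Theorem \ref{A} is false (Example
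\ref{exP}). To state the non-abelian version, recall from \cite{LMTW} that a
connected Hamiltonian $G$-manifold $S$ has a {\it principal face}: the unique
open face $\sigma$ of $\ft_+^*$ such that $\Delta(S)\cap\sigma$ is dense in
$\Delta(S)$.

\begin{mainthm}\label{B}
Let a compact connected Lie group $G$ act on an $H$-twisted generalized
complex manifold in a Hamiltonian way. Let $S$ be a symplectic leaf such that
$\mu|_{\overline S}$ is proper, and let $\sigma$ be its principal face. Then
\begin{enumerate}
\item $\Delta(\overline S)$ is a closed convex locally polyhedral set, and
$\Delta(S)\cap\sigma=\Delta(\overline S)\cap\sigma$;
\item $S\cap\mu^{-1}(a)$ is connected for every $a\in\sigma$.
\end{enumerate}
\end{mainthm}

Here $\Delta(S)$ itself need not be closed (Example \ref{exN}). When $\mu$ is
proper, $\Delta(M)$ is thus the union of the convex sets
$\Delta(\overline S)$. This union can fail to be convex even for semisimple
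$G$ (Example \ref{exS}). The effect of weak nondegeneracy is that all of these
sets coincide.

\begin{mainthm}\label{C}
Let a compact connected Lie group $G$ act on a connected $H$-twisted
generalized complex manifold $M$ in a Hamiltonian way. Suppose that $\mu$ is
proper and has weak nondegeneracy. Then for every symplectic leaf $S$
\begin{enumerate}
\item $\mu(S)=\mu(M)$, and
\item all levels of $\mu|_S$ are connected.
\end{enumerate}
Consequently $\Delta(M)$ is convex and locally polyhedral, and the levels of
$\mu$ are connected.
\end{mainthm}

The last sentence is Nitta's theorem for manifolds. For compact $M$, Theorem
\ref{C} says that every leaf covers the entire moment polytope. Compactness
can be relaxed to a condition familiar from the work of Prato and Wu
\cite{PW}.

\begin{mainthm}\label{D}
Let a compact connected Lie group $G$ act on a connected $H$-twisted
generalized complex manifold in a Hamiltonian way. If $\mu^\eta$ is proper and
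bounded below for some $\eta\in\fg$, then $\mu$ is proper and has weak
nondegeneracy, so Theorem \ref{C} applies.
\end{mainthm}

For tori this is sharp in terms of the convex hull of the image (Remark
\ref{sharp}). One case is left open. For non-abelian $G$ without weak
nondegeneracy, we do not decide whether the levels of $\mu|_S$ over the
boundary of $\sigma$ are connected, or whether $\Delta(S)$ itself is convex.

We know of no earlier convexity theorem for the non-closed leaves of a
generalized complex manifold. In other geometries, Chen, Sjamaar and Yang
\cite{CSY} prove that the leaves of the Lee foliation of certain conformal
symplectic manifolds share one moment set, and Miranda and Nicol\'as \cite{MN}
prove a convexity theorem for compact cosymplectic manifolds. The foliations
in those papers are regular, while ours may have leaves of different
dimensions.

Let us describe the proof of Theorem \ref{A}. We follow the local-to-global
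method of \cite{CDM,HNP}, in the form with straight paths due to Bjorndahl and
Karshon \cite{BK}. Since $\mu|_S$ is not proper, we need local statements that
are uniform over all leaves passing near a given point. The difficulty is at a
fixed point where the torus acts nontrivially across the leaves, which is what
weak nondegeneracy rules out. There we use the moment one form. Its
Hamiltonian flow preserves the leaves and $\mu$, and it is hyperbolic, like the
noncompact part of a complexified torus action. It carries paths towards points
with smaller isotropy, unless they meet its stable manifold. We show that the
stable manifold and the leaves are almost complex for one and the same almost
complex structure, so that paths can avoid it. The model for this is Bailey's
theorem \cite{Ba} that the geometry transverse to a leaf is holomorphic
Poisson, but we do not use that theorem.

Section 2 fixes notation and gives the local model at a fixed point. Section 3
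proves Theorem \ref{A}. Section 4 proves Theorems \ref{B}, \ref{C} and
\ref{D}, and ends with examples.

\section{Generalized complex structures and symplectic leaves}

\subsection{The underlying Poisson structure}
We use the Courant bracket of \cite{Ni}; see \cite{Gua} for background. Let
$L$ be the $\ii$-eigenbundle of $\cJ$, and write
\[
\cJ(X+\gamma)=(AX-\pi\gamma)+(sX-A^*\gamma),\qquad X+\gamma\in TM\oplus T^*M.
\]
Here $A$ is an endomorphism of $TM$, $s$ is a $2$-form and $\pi$ is a Poisson
structure. A leaf $S$ of $\pi$ has $TS=\operatorname{im}\pi$ and the symplectic
form $\omega(\pi\gamma,\cdot)=\gamma|_{TS}$. From $\cJ^2=-1$ we get
$A\pi=\pi A^*$. Hence
\begin{equation}\label{sym}
A(TS)\subset TS,\qquad \omega(AX,X')=\omega(X,AX')\quad(X,X'\in TS).
\end{equation}
For a $2$-form $B$ put $e^B(X+\gamma)=X+\gamma+i_XB$. Then $e^B\cJ e^{-B}$ is
an $(H-dB)$-twisted generalized complex structure with the same $\pi$ and with
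$A+\pi B$ in place of $A$.

An action of $G$ preserving $\cJ$ and $H$ is {\it Hamiltonian}, with an
equivariant generalized moment map $\mu$ and a moment one form $\alpha$, if
\[
\xi_M+\alpha^\xi-\ii\,d\mu^\xi\in L,\qquad i_{\xi_M}H=d\alpha^\xi\qquad(\xi\in\fg).
\]
The first condition means $\cJ d\mu^\xi=-(\xi_M+\alpha^\xi)$, and it gives
\begin{equation}\label{ham}
\xi_M=\pi d\mu^\xi,\quad \alpha^\xi=A^*d\mu^\xi,\quad
A\xi_M=\pi\alpha^\xi,\quad A^*\alpha^\xi=s\xi_M-d\mu^\xi .
\end{equation}
So $\alpha$ is equivariant, and for connected $G$ each leaf is a Hamiltonian
$G$-manifold with moment map $\mu|_S$. If $B$ is invariant, the action is
Hamiltonian for $e^B\cJ e^{-B}$ with the same $\mu$.

A {\it Poisson transversal} is a submanifold $R$ that meets every leaf
transversally in a symplectic submanifold. Equivalently, $\pi\gamma\notin TR$
for every nonzero conormal vector $\gamma$. It has an induced Poisson structure
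whose leaves are the components of these intersections \cite{FM}. The first
part of the next lemma is known; see \cite{BLM}.

\begin{lem}\label{transv}
A Poisson transversal $i:R\to M$ is an $i^*H$-twisted generalized complex
manifold whose Poisson structure is the induced one. A subgroup preserving $R$
acts on it in a Hamiltonian way, with the restrictions of $\mu$ and $\alpha$.
\end{lem}

\begin{proof}
Let $L_R=\{X+i^*\gamma : X+\gamma\in L,\ X\in TR\otimes\C\}$. Covectors in $L$
are killed by $\pi$, so $L$ contains no nonzero conormal vector. Hence $L_R$ is
a smooth maximal isotropic subbundle, and it is integrable (see
\cite[Section 2.3]{Ni}). For real $X,\beta,\gamma$, the relation
$X+\beta-\ii\gamma\in L$ implies $X=\pi\gamma$. If moreover $X\in TR$ and
$i^*\gamma=0$, then $\gamma=0$, and so $X+\beta=0$. Thus $L_R$ has no nonzero
real element and defines a generalized complex structure. The same relation
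shows that its Poisson structure sends $i^*\gamma$ to $\pi\gamma$ whenever
$\pi\gamma\in TR$, which characterizes the induced structure. The last
assertion is immediate from the definition of $L_R$.
\end{proof}

\subsection{The local model at a fixed point}
We use the equivariant splitting theorem of Frejlich and M\u{a}rcu\c{t}
\cite[Theorem 2]{FM}. It says that near a fixed point of a compact group of
Poisson automorphisms, a Poisson manifold is a product $V\times N$ of
neighborhoods of the origin in two representations. Here $V$ has a constant
symplectic form, and the Poisson structure of $N$ vanishes at $0$.

If an endomorphism $A$ has no real eigenvalue, let $I(A)$ be the complex
structure that equals $\ii$ on the generalized eigenspaces of the eigenvalues
with positive imaginary part. It depends smoothly on $A$ and is a real
polynomial in $A$. So it preserves every $A$-invariant subspace, and it
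satisfies \eqref{sym} when $A$ does.

\begin{defn}
An {\it adapted ball} is an open ball $N$ about $0$ in $\C^n$, with an
untwisted generalized complex structure and a Hamiltonian action of a torus by
unitary linear maps, such that at every point $A$ has no real eigenvalue and
$\omega_0(X,I(A)X)>0$ for $X\neq0$. Here $\omega_0$ is the standard K\"ahler
form.
\end{defn}

\begin{lem}\label{split}
Let $p$ be a fixed point of a Hamiltonian torus action on $M$. Then a
neighborhood of $p$ is equivariantly diffeomorphic to $V\times N$, where $V$ is
a ball in $\C^r$ and $N$ is an adapted ball with moment map $\mu_N$. The leaves
are the products of $V$ with the leaves of $N$, and
\[
\mu(v,n)=\sum_j|v_j|^2w_j+\mu_N(n)
\]
for some $w_1,\dots,w_r\in\ft^*$.
\end{lem}

\begin{proof}
Apply the splitting theorem. The difference between $\mu$ and the quadratic
moment map of $V$ has Hamiltonian vector fields tangent to $N$, so it depends
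only on $n$. By Lemma \ref{transv}, $N=\{0\}\times N$ is a Hamiltonian twisted
generalized complex manifold. The radial homotopy gives an invariant primitive
$B$ of its $3$-form, and $e^B$ removes the twist. At $0$ we have $\pi=0$, so
$A$ is an invariant complex structure there. Choose an invariant Hermitian
metric for it and shrink $N$.
\end{proof}

\subsection{Local cones}\label{cones}
Let a torus $T$ act, and let $y$ be a point of a leaf $S$. By the symplectic
normal form (see \cite{GGK}), a neighborhood of $T\cdot y$ in $S$ is a
neighborhood of the zero section in $T\times_{T_y}(\ft_y^\circ\times\C^k)$, and
\begin{equation}\label{MGS}
\mu([t,\zeta,z])=\mu(y)+\zeta+\sum_j|z_j|^2w_j .
\end{equation}
Here $\ft_y^\circ$ is the annihilator of the isotropy algebra, and the $w_j$
are lifts to $\ft^*$ of the suitably normalized isotropy weights. The
{\it local cone} at $y$ is the closed polyhedral cone
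$C_y=\ft_y^\circ+\sum_j\R_{\geq0}w_j$. Two standard facts can be read off from
\eqref{MGS}. First, $\mu$ maps every small neighborhood of $y$ in $S$ onto a
neighborhood of $\mu(y)$ in $\mu(y)+C_y$. Second, $y\mapsto C_y$ is locally
constant on each level of $\mu|_S$.

\section{Hamiltonian torus actions}

In this section a torus $T$ acts on a twisted generalized complex manifold $M$
in a Hamiltonian way.

\subsection{Straight paths and tame sets}
A {\it leaf path} is a continuous path in a leaf. A leaf path $\gamma$ is
{\it straight} if $\mu\circ\gamma$ runs weakly monotonically along a segment,
and {\it vertical} if $\mu\circ\gamma$ is constant. Vertical paths count as
straight. The two facts in Section \ref{cones} give:
\begin{equation}\label{dir}
\text{if a straight path joins $y$ to $y'$, then }\mu(y')-\mu(y)\in C_y .
\end{equation}
A {\it lift from $x$ towards $b\in\ft^*$} is a straight path from $x$ to a
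point $y$ with $\mu(y)\in[\mu(x),b]$, such that either $\mu(y)=b$ or
$b-\mu(y)\notin C_y$.

\begin{defn}
A compact set $K\subset\mu^{-1}(a)$ is {\it tame} if for every neighborhood $U$
of $K$ in $M$ there are an open neighborhood $U'\subset U$ of $K$ and a
neighborhood $D$ of $a$ with the following properties.
\begin{itemize}
\item[(S)] The endpoints of any leaf path in $U'$ are joined by a straight path
in $U$.
\item[(E)] For $x\in U'$ and $b\in D$ there is a lift from $x$ towards $b$ in
$U$.
\end{itemize}
A point $p$ is tame if $\{p\}$ is.
\end{defn}

The sets $U'$ and $D$ must work for all leaves at once.

\begin{lem}\label{local}
A compact set $K\subset\mu^{-1}(a)$ is tame if all its points are tame.
\end{lem}

\begin{proof}
Fix $U$ and a metric on $M$. Cover $K$ by open sets satisfying (S) with respect
to $U$. Choose $\lambda>0$ so that each ball of radius $3\lambda$ centered on
$K$ lies in one of them. For $p\in K$ take $U'_p$ and $D_p$ satisfying (E) with
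respect to the ball of radius $\lambda$ about $p$. Choose finitely many
$U'_{p_i}$ covering $K$, let $D$ be an open neighborhood of $a$ in
$\bigcap D_{p_i}$, and put $U'=\mu^{-1}(D)\cap\bigcup U'_{p_i}$. Then (E)
holds.

Let a leaf path in $U'$ join $x$ to $x'$, and put $b=\mu(x')$. Divide it at
points $x=x_0,\dots,x_m=x'$ so that the $k$-th arc lies in some
$U'_{p_{i(k)}}$, and put $i(0)=i(1)$. Take a lift from $x_k$ towards $b$ within
distance $\lambda$ of $p_{i(k)}$, with endpoint $y_k$. We may take $y_m=x'$.
The points $y_{k-1}$ and $y_k$ are joined by a leaf path within distance
$3\lambda$ of $p_{i(k)}$, hence by a straight path in $U$. If $\mu(y_k)=b$,
then $b-\mu(y_{k-1})\in C_{y_{k-1}}$ by \eqref{dir}. So $\mu(y_{k-1})=b$, and
this straight path is vertical. By downward induction this holds for all $k$.
The lift from $x$ to $y_0$, followed by these vertical paths, is a straight
path from $x$ to $x'$ in $U$.
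\end{proof}

\begin{lem}\label{reduce}
Let $T'$ be the identity component of $T_p$, and let $\mu':M\to(\ft')^*$ be its
moment map. If $p$ is tame for $\mu'$, then it is tame for $\mu$.
\end{lem}

\begin{proof}
Choose $T'$-invariant functions $\theta_j$ whose differentials at $p$ restrict
to a basis of $(\ft\cdot p)^*$. We have
$d\mu^\xi(\pi d\theta_j)=-d\theta_j(\xi_M)$, which is zero for $\xi\in\ft'$.
So near $p$ we can form combinations $Z_v$ of the fields $\pi d\theta_j$,
linear in $v\in(\ft')^\circ$, with $d\mu(Z_v)=v$. Let $\psi(x,v)$ be the time
one flow of $Z_v$ from $x$. It lies in the leaf of $x$, and
$\mu(\psi(x,v))=\mu(x)+v$.

Let $\gamma$ be a $\mu'$-straight path near $p$ starting at $x$, and let $b$ be
near $\mu(p)$, with restriction $b'$ to $\ft'$. Suppose that
$\mu'(\gamma(t))=(1-r(t))\mu'(x)+r(t)b'$, where $r:[0,1]\to[0,1]$ is continuous
and nondecreasing with $r(0)=0$. If $\mu'(x)=b'$ we take $r(t)=t$. Then
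\[
\tilde\gamma(t)=\psi\bigl(\gamma(t),\ (1-r(t))\mu(x)+r(t)b-\mu(\gamma(t))\bigr)
\]
is a $\mu$-straight path near $p$ starting at $x$. If $b=\mu(\gamma(1))$, it
has the same endpoints as $\gamma$. This gives (S).

For (E), let $\gamma$ be a $\mu'$-lift towards $b'$. If $r(1)=1$, then
$\tilde\gamma$ ends over $b$. Otherwise $b'-\mu'(\gamma(1))$ is not in the
local cone of $\mu'$ at $\gamma(1)$. That cone is the same at
$\tilde\gamma(1)$, because the flow of $Z_v$ is $\mu'$-vertical, and it
contains the projection of $C_{\tilde\gamma(1)}$. So $\tilde\gamma$ is a lift
towards $b$.
\end{proof}

\subsection{Adapted balls}
In this subsection $N$ is an adapted ball. For a leaf $S$ of $N$, let $\ft_S$
consist of those $\xi$ for which $\xi_N$ vanishes on $S$, and put
$E_S=\ft_S^\circ$. Then $\mu(S)\subset\mu(x)+E_S$ for $x\in S$.

\begin{lem}\label{nowall}
For $x\in S$ we have $C_x=E_S$, and arbitrarily short vertical paths join $x$
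to points with isotropy algebra $\ft_S$. Only finitely many subspaces $E_S$
occur.
\end{lem}

\begin{proof}
On $T_xS$ the complex structure $I=I(A)$ commutes with $T_x$, and
$\omega(IX,IX')=-\omega(X,X')$ by \eqref{sym}. So $I$ changes the sign of the
quadratic moment map of the isotropy representation. The cone spanned by the
weights is therefore a linear space, and $\sum c_jw_j\in\ft_x^\circ$ for some
numbers $c_j>0$. Since $\ft_S$ is the common kernel in $\ft_x$ of the $w_j$, we
get $C_x=E_S$. In \eqref{MGS} the path $z_j=t\sqrt{c_j}$,
$\zeta=-t^2\sum c_jw_j$ is vertical, and it has isotropy algebra $\ft_S$ for
$t>0$. Finally, a linear torus action has finitely many isotropy algebras.
\end{proof}

Let $F$ be the fixed set of $T$ in $N$ and let $q\in F$. Choose $\xi\in\ft$ on
which no nonzero weight of $\C^n$ vanishes. Since $H=0$, the invariant form
$\alpha^\xi$ is closed, so $\alpha^\xi=d\nu$ for an invariant function $\nu$.
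Put
\[
Y=\pi d\nu=A\xi_N .
\]
This field is tangent to the leaves, and it preserves $\mu$ because
$d\mu^\eta(Y)=-d\nu(\eta_N)=0$. It vanishes on $F$, and its linearization at
$y\in F$ is $\Lambda_y=A_y\circ\xi$. The two factors commute. On the sum of the
nontrivial weight spaces the eigenvalues of $\xi$ are imaginary and nonzero,
and those of $A_y$ are not real. So $\Lambda_y$ is hyperbolic there, and
$T_yN=T_yF\oplus E^s_y\oplus E^u_y$.

We apply the stable manifold theorem for a normally hyperbolic manifold of
zeros of a vector field \cite[Theorem 9.1]{Fe}. Near $q$ it gives a smooth
invariant submanifold $W^s\supset F$ tangent to $TF\oplus E^s$. The forward
orbits in $W^s$ converge to $F$, and $W^s$ contains every point whose forward
orbit stays near $q$. Reversing time gives $W^u$.

Choose coordinates $(y,u_-,u_+)$ centered at $q$ with $W^s=\{u_+=0\}$ and
$W^u=\{u_-=0\}$. By invariance the flow satisfies $\dot u_\pm=M_\pm u_\pm$ for
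smooth matrix functions $M_\pm$. In suitable Euclidean norms there are
$c,c'>0$ such that, near $q$,
\begin{equation}\label{hyp}
\pm\langle M_\pm u,u\rangle\geq c|u|^2,\qquad |\dot y|\leq c'(|u_+|+|u_-|).
\end{equation}

\begin{prop}\label{ac}
Near $q$ there is an almost complex structure $I$, tamed by $\omega_0$, which
satisfies \eqref{sym} on every leaf and for which $W^s$ is an almost complex
submanifold.
\end{prop}

\begin{proof}
We first lift the flow. Write $-\cJ d\nu=Y+\beta$, where $\beta=A^*d\nu$. In
its non-skew form the Courant bracket with this section is
\[
[Y+\beta,X+\gamma]=[Y,X]+\mathcal L_Y\gamma-i_Xd\beta .
\]
It preserves the sections of $L$, because $d\nu-\ii\cJ d\nu$ is a section of
$L$ and $[d\nu,\cdot\,]=0$. So it generates a local flow $\Phi_t$ of orthogonal
automorphisms of $TN\oplus T^*N$ commuting with $\cJ$. On vector parts $\Phi_t$
is the differential of the flow of $Y$. By \eqref{ham} and the invariance of
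$s$ we have $d\beta=d\,i_{\xi_N}s=-i_{\xi_N}ds$, which vanishes at the points
of $F$. So over $y\in F$ we have
$\Phi_t=e^{t\Lambda_y}\oplus e^{-t\Lambda_y^*}$.

For $x\in W^s$ near $q$, let $\tau_x\subset T_xN\oplus T_x^*N$ be the subspace
of vectors whose forward orbit is bounded. It is $\cJ$-invariant. We claim that
$\tau$ is a smooth subbundle. The generator of $\Phi_t$ on the total space
vanishes on the bundle $TF\oplus(E^s\oplus E^u)^\circ$ over $F$. Its
linearization at $0_q$ is $\Lambda_q\oplus\Lambda_q\oplus(-\Lambda_q^*)$, so
this manifold of zeros is normally hyperbolic. Its stable manifold
$\widehat W$ projects submersively to $W^s$ near $0_q$. The fiber of
$\widehat W$ over $x$ lies in $\tau_x$, and it contains the small multiples of
every vector of $\tau_x$. So $\tau_x$ is the tangent space of this fiber at
$0_x$, which proves the claim.

Let $\epsilon=\tau^\perp$, and let $\mathcal N$ be the conormal bundle of
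$W^s$. The bundle $\epsilon$ is invariant under $\cJ$ and $\Phi_t$. At $q$ we
have
\[
\tau_q=(T_qF\oplus E_q^s)\oplus(E_q^s)^\circ,\qquad
\epsilon_q=E_q^s\oplus\mathcal N_q .
\]
The flow contracts $\epsilon_q$, hence it contracts $\epsilon$ near $q$. So
$\epsilon\subset\tau$, and $\epsilon$ is isotropic. By \eqref{hyp}, the
linearized flow along $W^s$ expands exponentially every vector with nonzero
$u_+$-component. Thus the vector parts of $\tau$ are tangent to $W^s$, which
means $\mathcal N\subset\epsilon$.

The projection $\epsilon/\mathcal N\to TW^s$ is injective at $q$, hence near
$q$. Call its image $\mathcal E$. There is then a bundle map
$\rho:\mathcal E\to T^*W^s$ with
\[
\epsilon=\{X+\gamma: X\in\mathcal E,\ \gamma|_{TW^s}=\rho(X)\}.
\]
It vanishes at $q$, and it is skew on $\mathcal E$ by isotropy. So we can
choose a $2$-form $B$ near $q$ in $N$, not necessarily closed, with $B_q=0$ and
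$(i_XB)|_{TW^s}=-\rho(X)$ for $X\in\mathcal E$. Then
$e^B\epsilon=\mathcal E\oplus\mathcal N$, and $e^B\cJ e^{-B}$ preserves this
bundle.

Put $A_B=A+\pi B$. The covector part of $e^B\cJ e^{-B}\gamma$ is
$-A_B^*\gamma$. So $A_B^*$ preserves $\mathcal N$, and $A_B$ preserves $TW^s$.
Also $A_B$ satisfies \eqref{sym} and equals $A$ at $q$. Hence $I=I(A_B)$ is
defined near $q$ and has the required properties.
\end{proof}

\begin{lem}\label{avoid}
Let $P$ be a connected open subset of a leaf $S$, lying in a small fixed
neighborhood of $q$ and not contained in $W^s$. Then $P\setminus W^s$ is path
connected, and every point of $P$ is joined to $P\setminus W^s$ by a vertical
path in $P$.
\end{lem}

\begin{proof}
By Proposition \ref{ac} the normal bundle of $W^s$ is complex. So $W^s$ is the
zero set of a submersion $f$ into $\C^k$ whose differential is complex linear
at the points of $W^s$. By Hadamard's lemma, $df+\ii\,df\circ I$ is a real
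linear expression in $f$ with smooth coefficients. This equation restricts to
the almost complex manifold $(P,I)$.

We use two standard facts. First, every point of an almost complex manifold has
a neighborhood in which any two points lie on a pseudoholomorphic disc
\cite{DI}. Second, by the Carleman similarity principle
\cite[Theorem 2.2]{FHS}, a $\C^k$-valued solution of $\bar\partial h=Ch$ on a
disc, with $C$ smooth and real linear, either vanishes identically or has only
isolated zeros of finite order. The second fact applies to the restriction of
$f$ to any pseudoholomorphic disc in $P$.

It follows that the set where $f|_P$ vanishes to infinite order is open. It is
also closed, so it is empty, and $P\setminus W^s$ is dense in $P$. Moreover,
each point of $P$ has a neighborhood in which any two points outside $W^s$ can
be joined in $P\setminus W^s$, namely inside a disc with a discrete set
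removed. As $P$ is connected, $P\setminus W^s$ is path connected.

For the second assertion, Lemma \ref{nowall} lets us start at a point
$x\in P\cap W^s$ with isotropy algebra $\ft_S$. Near $x$ the map $\mu|_P$ has
constant rank. So the level through $x$ is a submanifold, and its tangent space
is the symplectic orthogonal $O^\omega$ of $O=\ft\cdot x$. The space $O$ is
isotropic for $\omega_0$, which tames $I$, so $O\cap IO=0$. By \eqref{sym},
\[
O^\omega+I(O^\omega)=(O\cap IO)^\omega=T_xP .
\]
Let $f_m\neq0$ be the lowest order Taylor term of $f|_P$ at $x$. The terms of
degree $m-1$ in the equation for $f$ show that $f_m$ is a holomorphic
polynomial on $(T_xP,I_x)$. It cannot vanish on the real subspace $O^\omega$,
which spans $T_xP$ over $\C$. So the level through $x$ has points outside $W^s$
arbitrarily close to $x$.
\end{proof}

Replacing $\xi$ by $-\xi$ gives the same statements for $W^u$.

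\begin{prop}\label{balltame}
Every point of an adapted ball is tame.
\end{prop}

\begin{proof}
We use induction on $\dim T$, the case $\dim T=0$ being trivial. The ball is
also adapted for every subtorus. So the points outside $F$ are tame by
induction and Lemma \ref{reduce}.

Let $q\in F$ and a neighborhood $U$ of $q$ be given. For small $\delta>0$ the
box
\[
Q=\{|y|\leq(1+2c'/c)\delta,\ |u_\pm|\leq\delta\}
\]
lies in the interior of $U$. The compact sets
$K^\pm=Q\cap\{|u_\pm|=\delta\}\cap\mu^{-1}(\mu(q))$ do not meet $F$, so they
are tame by Lemma \ref{local}. Choose neighborhoods $U^\pm$ of $K^\pm$ and $D$
of $\mu(q)$ satisfying (S) and (E) with respect to $U$.

Let $U'$ be a small open neighborhood of $q$. By \eqref{hyp}, the forward orbit
of $x\in U'\setminus W^s$ stays in $Q$ until it meets $\{|u_+|=\delta\}$, and
it meets this set transversally. Call the meeting point $e^+(x)$. The map $e^+$
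takes leaf paths to leaf paths, and the orbit from $x$ to $e^+(x)$ is vertical.
Since $Q$ is compact and $\mu(e^+(x))=\mu(x)$, the image of $e^+$ lies in $U^+$
once $U'$ is small enough. The same holds for the backward map $e^-$ on
$U'\setminus W^u$, with $U^-$.

Let $P$ be a component of the intersection of a leaf with $U'$. If
$P\subset F$, then $\mu$ is constant on $P$ and its local cones are zero, so
(S) and (E) are trivial on $P$. Otherwise, since $W^s\cap W^u=F$, we may assume
by symmetry that $P\not\subset W^s$.

By Lemma \ref{avoid}, any $x,x'\in P$ are joined by vertical paths in $P$ to
points $x_1,x_1'\notin W^s$, and these two are joined by a path $\gamma$ in
$P\setminus W^s$. Then $e^+\circ\gamma$ is a leaf path in $U^+$, so $e^+(x_1)$
and $e^+(x_1')$ are joined by a straight path in $U$. Adding the vertical
pieces at both ends proves (S). For (E), go vertically from $x$ to $e^+(x_1)$
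and continue with a lift towards $b$.
\end{proof}

\subsection{A proof of Theorem \ref{A}}

\begin{prop}\label{alltame}
Every point of $M$ is tame.
\end{prop}

\begin{proof}
By Lemma \ref{reduce} we may assume that the point is fixed. So we may take it
to be the origin of the model $V\times N$ of Lemma \ref{split}. For
$v,v'\in V$ let $v(r)$, $0\leq r\leq1$, be a path from $v$ to $v'$ along which
each $|v_j|^2$ is an affine function of $r$. Such a path is obtained by
interpolating the squared moduli and the arguments, and it is small when $v$
and $v'$ are small.

Let $(v,n)$ and $(v',n')$ be joined by a leaf path near the origin. By
Proposition \ref{balltame} there is a small straight path $\gamma$ in $N$ from
$n$ to $n'$. Write $\mu_N(\gamma(t))=(1-r(t))\mu_N(n)+r(t)\mu_N(n')$, with $r$
continuous and nondecreasing from $0$ to $1$. Then $(v(r(t)),\gamma(t))$ is
straight. This proves (S).

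For (E), let $x=(v,n)$ be near the origin and $b$ near $\mu_N(0)$. Let $S$ be
the leaf of $n$ in $N$. The image of $V\times S$ lies in the polyhedral set
\[
\Pi=\mu_N(n)+E_S+\sum_j\R_{\geq0}w_j .
\]
Let $b_1$ be the last point of $[\mu(x),b]$ in $\Pi$. By Carath\'eodory's
theorem we can write
\[
b_1-\mu_N(n)=e+\sum_jt_jw_j,\qquad e\in E_S,\quad t_j\geq0,
\]
with $|e|+\sum t_j\leq\kappa|b_1-\mu_N(n)|$. The constant $\kappa$ is
independent of $S$, since there are finitely many $E_S$. So $e$ and the $t_j$
are uniformly small.

Proposition \ref{balltame} gives a small lift from $n$ towards $\mu_N(n)+e$. It
reaches that value, because all local cones on $S$ equal $E_S$. Combine it as
above with a path from $v$ to $(\sqrt{t_j})_j$. The result is a small straight
path from $x$ to a point $y$ over $b_1$. If $b_1\neq b$, then $(b_1,b]$ misses
$\Pi$, so $b-b_1\notin C_y$. Thus the path is a lift towards $b$.
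\end{proof}

Theorem \ref{A} is the case $\Omega=\ft^*$ of the following proposition. Its
proof is a version of the shortest path argument of \cite{CDM,HNP,BK}.

\begin{prop}\label{global}
Let $\Omega$ be an open convex subset of an affine subspace of $\ft^*$. Let $S$
be a leaf with $\mu(S)\subset\Omega$ such that $\overline S\cap\mu^{-1}(Q)$ is
compact for every compact $Q\subset\Omega$. Then any two points of $S$ are
joined by a straight path. The levels of $\mu|_S$ are connected, and $\mu(S)$
is convex and closed in $\Omega$. For $y\in S$, the set $\mu(S)$ lies in
$\mu(y)+C_y$ and coincides with it near $\mu(y)$.
\end{prop}

\begin{proof}
For $a\in\Omega$ the compact set $\overline S\cap\mu^{-1}(a)$ is tame, by
Proposition \ref{alltame} and Lemma \ref{local}. Each of its neighborhoods
contains $S\cap\mu^{-1}(D)$ for some ball $D$ about $a$.

Fix a path in $S$ from $x$ to $x'$, and a compact convex set $Q\subset\Omega$
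containing its image under $\mu$. Let $X$ be the path component of $x$ in
$S\cap\mu^{-1}(Q)$. By compactness of $Q$ there is $\varepsilon>0$ such that:
\begin{itemize}
\item[(i)] if the image under $\mu$ of a path in $X$ has diameter less than
$\varepsilon$, its endpoints are joined by a straight path;
\item[(ii)] if $y\in X$, $b\in Q$ and $|b-\mu(y)|<\varepsilon$, there is a lift
from $y$ towards $b$.
\end{itemize}
These straight paths lie in $X$, because $Q$ is convex.

For $y,y'\in X$ let $d(y,y')$ be the infimum of the lengths of $\mu\circ\gamma$
over piecewise straight paths $\gamma$ in $X$ from $y$ to $y'$. It is finite by
(i). Identifying points at distance zero gives a length space $\widehat X$. By
(i), if $d(y,y')<\varepsilon$, then $y$ and $y'$ are joined by a straight path
and $d(y,y')=|\mu(y)-\mu(y')|$. So $\mu$ embeds small balls of $\widehat X$
isometrically in $Q$.

We claim that $\widehat X$ is complete. Let $(y_k)$ be a Cauchy sequence of
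diameter less than $\varepsilon/3$, and let $b=\lim\mu(y_k)$. Let $y$ be the
endpoint of a lift from $y_1$ towards $b$. Then $d(y,y_k)<\varepsilon$, so
$\mu(y_k)-\mu(y)\in C_y$ by \eqref{dir}. The cone is closed, so
$b-\mu(y)\in C_y$, which forces $\mu(y)=b$. Hence
$d(y,y_k)=|b-\mu(y_k)|\to0$.

Small closed balls of $\widehat X$ are thus isometric to closed subsets of $Q$,
and so they are compact. By the Hopf-Rinow theorem for length spaces
\cite[I.3.7]{BH}, the classes of $x$ and $x'$ are joined by a shortest path.
Its image under $\mu$ is locally a shortest path in $\ft^*$, so it is a
segment. Divide the path into pieces shorter than $\varepsilon$, and join
representatives of consecutive division points by straight paths. This gives a
straight path from $x$ to $x'$.

Convexity and the connectedness of the levels follow. The assertion on
$\mu(y)+C_y$ follows from \eqref{dir} and Section \ref{cones}. Finally, let
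$b\in\Omega$ lie in the closure of $\mu(S)$. By tameness of
$\overline S\cap\mu^{-1}(b)$ there is a lift towards $b$ from some point of
$S$. Let $y$ be its endpoint. The closed set $\mu(y)+C_y$ contains $\mu(S)$ and
hence $b$. Therefore $\mu(y)=b$.
\end{proof}

\section{Non-abelian actions}

From now on $G$ is a compact connected Lie group. We use the principal
cross-section theorem \cite[Section 3.2]{LMTW}, which needs no properness. It
says that if $S$ is a connected Hamiltonian $G$-manifold with principal face
$\sigma$, then $Y_S=S\cap\mu^{-1}(\sigma)$ is a connected symplectic
$T$-manifold with moment map $\mu$, and $G\cdot Y_S$ is dense in $S$. The
reduction to $Y_S$ below follows \cite{LMTW} and \cite{Ni}.

\subsection{A proof of Theorem \ref{B}}
Let $U_\sigma\subset\fg^*$ be the natural slice at $\sigma$ for the coadjoint
action, and put $R=\mu^{-1}(U_\sigma)$. The symplectic cross-section theorem
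\cite[Section 3.1]{LMTW}, applied to each leaf, shows that $R$ is a Poisson
transversal. By Lemma \ref{transv} it is a Hamiltonian twisted generalized
complex $T$-manifold.

We have $\mu(\overline S)\subset G\cdot\overline\sigma$ and
$U_\sigma\cap G\cdot\overline\sigma=\sigma$. Hence $S\cap R=Y_S$ is a leaf of
$R$, and its closure in $R$ is a closed subset of
$\overline S\cap\mu^{-1}(\sigma)$. So Proposition \ref{global} applies to $Y_S$
with $\Omega=\sigma$. This proves (2), and it shows that
$\mu(Y_S)=\Delta(S)\cap\sigma$ is convex and closed in $\sigma$. By properness,
$\Delta(\overline S)$ is the closure of $\mu(Y_S)$. So it is convex, and
$\Delta(\overline S)\cap\sigma=\mu(Y_S)$.

It remains to show that $\Delta(\overline S)$ is locally polyhedral. Let
$D\subset\ft^*$ be an open ball meeting it, and put $\Sigma=\mu(Y_S)\cap D$.
The points of $Y_S$ over $D$ lie in a compact subset of $M$. So they have only
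finitely many isotropy algebras and isotropy weights, and hence only finitely
many local cones in $Y_S$. Choose linear functions $\ell_1,\dots,\ell_k$ such
that each of these cones is defined by some of the inequalities
$\ell_i\geq0$. Put
\[
\Pi=\{a:\ell_i(a)\geq\inf\nolimits_\Sigma\ell_i\text{ for all }i\}.
\]
For $y\in Y_S$ over $D$ we have $\Sigma\subset\mu(y)+C_y$, and therefore
$\Pi\subset\mu(y)+C_y$. Thus $\Sigma$ is open in the convex set
$\Pi\cap\sigma\cap D$. It is also closed in it, so the two sets are equal.
Taking closures gives
$\Delta(\overline S)\cap D=\Pi\cap\overline\sigma\cap D$. \qed

\subsection{A proof of Theorem \ref{C}}
Weak nondegeneracy makes $\mu$ locally constant across the leaves, in the
following sense.

\begin{lem}\label{triv}
Suppose that $\mu$ has weak nondegeneracy, and let $p$ lie in the leaf $S$.
There are a neighborhood $\cO$ of $p$ in $S$, a ball $N$, and a diffeomorphism
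$\Psi$ from $\cO\times N$ onto a neighborhood of $p$ in $M$, such that
$\Psi(z,0)=z$, each $\Psi(\cO\times\{n\})$ lies in a leaf, and
$\mu(\Psi(z,n))=\mu(z)$.
\end{lem}

\begin{proof}
Let $G'$ be the identity component of $G_p$, and put $b=\mu(p)$. Take a
$G'$-equivariant splitting $V\times N$ at $p$. For $\xi\in\fg'$ we have
$d\mu^\xi=0$ at $p$. So the linearization of $\xi_M=\pi d\mu^\xi$ at $p$ takes
values in $T_pS$, and $G'$ acts trivially on $N$.

On the fixed set $V^{G'}\times N$ the functions $\mu^\xi$, $\xi\in\fg'$, are
constant by weak nondegeneracy. So $\mu-b$ maps this set into the $G'$-fixed
part of $(\fg')^\circ$. Since $d\mu(T_pS)=(\fg')^\circ$, it is a submersion at
$p$ along $V^{G'}$. Hence there is a smooth map $n\mapsto v(n)\in V^{G'}$ with
$v(0)=0$ and $\mu(v(n),n)=b$.

Let $V_1$ be a $G'$-invariant complement of $\fg\cdot p$ in $T_pS$. Near the
zero section of $G\times_{G'}V_1$ define
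\[
\Theta_n([g,v])=g\cdot(v+v(n),n).
\]
The map $(z,n)\mapsto\Theta_n(z)$ is a local diffeomorphism at $([1,0],0)$, and
each $\Theta_n$ is an equivariant map into a leaf. Let $\omega_n$ be the pull
back of the symplectic form of that leaf. It depends smoothly on $n$, because
the generating vector fields and the coordinate fields of $V$ are images under
$\pi$ of smooth $1$-forms. It is symplectic near the zero section for small
$n$, with moment map $\mu_n=\mu\circ\Theta_n$.

On the zero section $\mu_n=\mu_0$, so $\omega_n$ and $\omega_0$ have the same
pull back to it. The radial homotopy gives invariant primitives of
$\omega_n-\omega_0$ that vanish at the points of the zero section and depend
smoothly on $n$. Moser's method then gives a smooth family of equivariant
embeddings $\chi_n$, defined near the zero section and fixing it, with
$\chi_0=\mathrm{id}$ and $\chi_n^*\omega_n=\omega_0$. The moment maps
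$\mu_n\circ\chi_n$ and $\mu_0$ agree on the zero section, so they agree. Put
$\Psi(z,n)=\Theta_n(\chi_n(z))$, identifying $z$ with $\Theta_0(z)$ near $p$.
\end{proof}

We call $\Psi$ a {\it chart at $p$}. Every leaf that meets the chart meets it
in an open subset whose image under $\mu$ is $\mu(\cO)$. The union of these
leaves is an open set containing $S$.

We first prove (1). A chart at $p\in\overline S$ shows that $\mu(p)\in\mu(S)$.
So $\mu(S)=\mu(\overline S)$, and this set is closed. The principal face of a
leaf is determined by the image of any nonempty open subset of it. Hence it is
locally constant on $M$, and all leaves have the same principal face $\sigma$.

For $b\in\sigma$ let $M_b$ be the union of the leaves whose image contains $b$.
Charts at points over $b$ show that $M_b$ is open. Suppose that
$b\notin\mu(S)$. Take $a_0\in\Delta(S)\cap\sigma$, let $a$ be the last point of
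$[a_0,b]$ in $\Delta(S)$, and take a chart at a point $y\in S$ over $a$. A leaf
$S'$ meeting this chart contains a point $y'$ of the chart over $a$. If
$b\in\mu(S')$, then $b-a$ lies in the local cone of $Y_{S'}$ at $y'$, by
Proposition \ref{global}. Then $\mu(\cO)\subset\mu(S)$ meets $(a,b]$, contrary
to the choice of $a$. So the complement of $M_b$ is open too. It follows that
$\Delta(S)\cap\sigma$ is the same for all leaves. Taking closures and using
equivariance gives (1).

For (2), let $a\in\Delta(M)$ and put $K=\mu^{-1}(G\cdot a)$, a compact set. We
claim that $K$ has a neighborhood $U'$ with the following property.
\begin{itemize}
\item[$(*)$] If a leaf path in $U'$ has both endpoints in $K$, they are joined
by a leaf path in $K$.
\end{itemize}
Take a chart at $p\in K$. By the symplectic normal form (see \cite{GGK}),
$K\cap\cO$ is semianalytic in suitable coordinates, and so it is locally path
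connected. Choose a neighborhood $\cO'$ of $p$ such that any two points of
$K\cap\cO'$ are joined in $K\cap\cO$. A leaf path $\Psi(z(t),n(t))$ in
$\Psi(\cO'\times N)$ with endpoints in $K$ can be replaced by
$\Psi(z(0),n(t))$, followed by a path in $\Psi((K\cap\cO)\times\{n(1)\})$. So
$(*)$ holds for the open set $\Psi(\cO'\times N)$.

Choose $\lambda>0$ so that each ball of radius $3\lambda$ centered on $K$ lies
in such an open set. Let $U'$ be the union of finitely many charts at points of
$K$ that cover $K$, have diameter less than $\lambda$, and have connected
$\cO$. Every point of one of these charts is joined to $K$ by a leaf path in
that chart. Given a leaf path in $U'$ with endpoints in $K$, divide it into
arcs lying in single charts, and join the division points to $K$ in this way.
Consecutive points of $K$ so obtained are joined by a leaf path in a ball of
radius $3\lambda$ centered on $K$, and hence by a leaf path in $K$. This proves
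$(*)$.

By properness, $\mu^{-1}(G\cdot D)\subset U'$ for a small convex open
neighborhood $D$ of $a$ in $\ft_+^*$. The open subset
$S\cap\mu^{-1}(G\cdot D)$ of $S$ contains $G\cdot(Y_S\cap\mu^{-1}(D))$ as a
dense subset, and the latter is connected by Proposition \ref{global}. So
$S\cap\mu^{-1}(G\cdot D)$ is path connected, and $S\cap K$ is connected by
$(*)$. Since $S\cap K=G\times_{G_a}(S\cap\mu^{-1}(a))$ and $G_a$ is connected,
(2) follows.

Finally, $\Delta(M)=\Delta(\overline S)$ is convex and locally polyhedral by
Theorem \ref{B}. Suppose that $\mu^{-1}(a)$ is the disjoint union of two
relatively open sets. By (1) and (2), each leaf meets exactly one of them. The
charts show that the leaves meeting a given one form an open subset of $M$. As
$M$ is connected, one of the two sets is empty. \qed

\subsection{A proof of Theorem \ref{D}}
We use the following facts from \cite[Lemma 3.3 and the proof of Proposition
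3.1]{Ni}. A component $F$ of $\Fix(T^\xi)$ is a generalized complex
submanifold, and $\mu^\xi|_F$ is locally the imaginary part of a
pseudoholomorphic function. By the maximum principle, $\mu^\xi|_F$ is constant
if it attains a maximum or a minimum. In that case $F\subset\Crit(\mu^\xi)$,
because the gradient of $\mu^\xi$ for an invariant metric is tangent to $F$.

\begin{lem}\label{min}
Let a torus act in a Hamiltonian way on a connected twisted generalized complex
manifold. If $\mu^\eta$ is proper and bounded below, then every leaf meets the
compact set on which $\mu^\eta$ is minimal.
\end{lem}

\begin{proof}
We may replace the torus by $T^\eta$. The function $\mu^\eta$ attains a minimum
on each component of $\Fix(T^\eta)$, so $d\mu^\eta=0$ at all fixed points. By
Theorem \ref{A} the image of a leaf $S$ is closed. So $\mu^\eta|_S$ attains its
minimum $m(S)$ at some point $y$, and $y$ is a fixed point.

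Take a splitting $V\times N$ at $y$. As in Lemma \ref{triv}, $T^\eta$ acts
trivially on $N$, and so $\mu^\eta$ is constant on $N$. Thus
$\mu^\eta(v,n)=m(S)+Q(v)$ for a quadratic form $Q\geq0$. On any leaf $S'$
meeting $V\times N$, the function $\mu^\eta$ therefore has a local minimum with
value $m(S)$. By the last assertion of Proposition \ref{global} it is a global
minimum on $S'$. So $m$ is locally constant on the manifold, and hence
constant.
\end{proof}

Clearly $\mu$ is proper in Theorem \ref{D}, and
$\Crit(\mu^\xi)\subset\Fix(T^\xi)$ by \eqref{ham}. Choose the maximal torus so
that $\eta\in\ft$. By conjugation it suffices to prove the reverse inclusion
for $\xi\in\ft$.

A component $F$ of $\Fix(T^\xi)$ is closed and $T$-invariant. The $T$-action on
it is Hamiltonian with the restricted moment map, so Lemma \ref{min} applies to
$F$. Since $\xi_F=0$, the function $\mu^\xi$ is constant on each leaf of $F$.
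It therefore takes all its values on the compact set where $\mu^\eta|_F$ is
minimal. So $\mu^\xi|_F$ attains a maximum, and $F\subset\Crit(\mu^\xi)$. \qed

\begin{rem}\label{sharp}
Let $G=T$, and let $\Omega\subset\ft^*$ be closed and convex. If $\Omega$
contains no line, some $\eta$ is proper and bounded below on $\Omega$. Then
Theorem \ref{D} applies to every proper $\mu$ with image in $\Omega$.

Suppose instead that $\Omega$ contains a line $a+\R v$. Consider the trivial
action on the complex manifold $\C\setminus\{0,3\}$. The map
$\mu=a+v\log|z(z-3)|$ is harmonic, so it is a generalized moment map. It is
proper with image in $\Omega$, and $\mu^{-1}(a)$ has two components.
\end{rem}

\subsection{Concluding remarks}
The following examples show that the form of our statements is forced.

\begin{ex}\label{exP}
In the Poisson manifold $\mathfrak{sl}(2,\R)^*$, the half cone
$S=\{x_3=(x_1^2+x_2^2)^{1/2}>0\}$ is a leaf. The rotation action has moment map
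$x_3$, which is proper on $\overline S$. But the image $(0,\infty)$ of $S$ is
not closed. So Theorem \ref{A} uses more than the Poisson structure.
\end{ex}

\begin{ex}\label{exN}
The holomorphic Poisson manifold $\mathfrak{sl}(2,\C)^*$ is generalized
complex. The coadjoint action of $G=SU(2)$ is Hamiltonian, and up to sign $\mu$
is the imaginary part with respect to
$\mathfrak{sl}(2,\C)^*=\fg^*\oplus\ii\fg^*$. Let $S$ be the nonzero nilpotent
orbit. On $\overline S$ the real and imaginary parts have equal norms, so
$\mu|_{\overline S}$ is proper, and $\Delta(S)=(0,\infty)$. Thus closures are
needed in Theorem \ref{B}.
\end{ex}

\begin{ex}\label{exS}
Let $X=T^*(G/T)=G\times_T\ft^\circ$. Reduction of $T^*G$ at $y\in\ft^*$ gives a
symplectic form $\omega_y=\omega_0+\langle y,\kappa\rangle$ on $X$, with moment
map
\[
\mu_y([g,p])=\mathrm{Ad}^*_g(p+y)=\mu_0+\langle y,m\rangle .
\]
Here $\kappa$ is a closed invariant $\ft$-valued $2$-form with
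$i_{\xi_X}\kappa=dm^\xi$.

Let $\Sigma$ be a Riemann surface with local coordinate $z$, and let
$y:\Sigma\to\ft^*$ be a proper harmonic map. On $M=X\times\Sigma$ put
\[
\varphi=e^{\ii\omega_{y(z)}}\wedge dz,\quad H=\langle *dy,\kappa\rangle,\quad
\mu=\mu_{y(z)},\quad\alpha^\xi=\langle *dy,m^\xi\rangle .
\]
From $d{*dy}=0$ and $(dy+\ii\,{*dy})\wedge dz=0$ we obtain $dH=0$,
$i_{\xi_M}H=d\alpha^\xi$, and
\[
d\varphi=H\wedge\varphi,\qquad
(\xi_M+\alpha^\xi-\ii\,d\mu^\xi)\cdot\varphi=0 .
\]
So the pure spinor $\varphi$ defines an $H$-twisted generalized complex
structure (with the sign convention of \cite{BL2}), and the action is
Hamiltonian. The leaves are the sets $X\times\{z\}$. Since
$|\mu|^2=|p|^2+|y|^2$, the map $\mu$ is proper.

For $G=SU(2)$, take $\Sigma=\C\setminus\{0,3\}$ and $y=\log|z(z-3)|$. Then
$\mu^{-1}(0)=G/T\times y^{-1}(0)$ is disconnected.

For $G=SU(2)\times SU(2)$, take $\Sigma=\{z_1+z_2=3\}\subset(\C^*)^2$ and
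$y=(\log|z_1|,\log|z_2|)$. The leaf over $z$ has the moment set
$\{a_1\geq|y_1|,\ a_2\geq|y_2|\}$. So $\Delta(M)$ contains $(\log2,0)$ and
$(0,\log2)$. It does not contain their midpoint, because $2\sqrt2<3$.

Hence both conclusions of Nitta's theorem can fail for a semisimple group with
a proper generalized moment map, although they hold on every leaf of these
examples.
\end{ex}

\begin{rem}
Nitta also treats orbifolds, and Theorems \ref{A} and \ref{B} extend to that
setting. The proof of Proposition \ref{alltame} takes place in a uniformizing
chart, on which a finite cover of the identity component of the isotropy group
acts. Tameness passes from the chart to the orbifold, because leaf paths lift
through a finite quotient. Beyond that, the proofs use only the normal form
\eqref{MGS} and the cross-section theorems, which hold for orbifolds by
\cite{LT,LMTW}. We have stated and proved Theorems \ref{C} and \ref{D} for
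manifolds only.
\end{rem}

\end{document}
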